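\documentclass{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A short proof of the non-Hermitian Marchenko-Pastur law]{A short proof of the non-Hermitian Marchenko-Pastur law: from a density bound to the shifted ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann, Byun and Kang found the limiting eigenvalue distribution of the product of two correlated rectangular Ginibre matrices by solving an equilibrium problem in the plane. We give a short proof of their theorem which uses no potential theory, conformal maps or explicit orthogonal polynomials. The Cauchy-Schwarz inequality bounds the mean eigenvalue density from above. A scaling identity and the expected trace show that one linear statistic is almost as small as this bound permits, and this forces the density to fill a shifted ellipse. The argument yields convergence in total variation with an explicit rate. Independently, we deduce the local kernel at multi-criticality from a central limit theorem.
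\end{abstract}

\maketitle

\section{Introduction and Discussion of Main Results}\label{Intro}

The subject of this note is the non-Hermitian Wishart ensemble. It was introduced by Osborn \cite{Os} as a model for the Dirac operator of QCD with chemical potential, and it interpolates between a product of two independent Ginibre matrices and the classical Wishart matrix. Its global law was determined by Akemann, Byun and Kang \cite{ABK}. Our aim is to derive this law from two elementary estimates at finite $N$.

We start with the model. Let $N\ge1$ and $\nu\ge0$ be integers. Let $P,Q$ be $N\times(N+\nu)$ matrices such that the real and imaginary parts of all entries are independent centred Gaussians of variance $1/(4N)$. For $\tau\in[0,1)$, put
\begin{equation}\label{model}
X_1=\sqrt{1+\tau}\,P+\sqrt{1-\tau}\,Q,\quad X_2=\sqrt{1+\tau}\,P-\sqrt{1-\tau}\,Q,\quad X=X_1X_2^*.
\end{equation}
We denote the eigenvalues of $X$ by $\widehat\zeta_1,\dots,\widehat\zeta_N$. We write $\widehat\rho_N$ for the density of the mean empirical measure $\E\frac1N\sum_j\delta_{\widehat\zeta_j}$ with respect to $dA=d^2\zeta/\pi$, and we set
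\begin{equation}\label{cs}
\alpha_N:=\frac{\nu}{N},\qquad c:=\frac{1+\tau^2}{1-\tau^2},\qquad s:=\frac{2\tau}{1-\tau^2}.
\end{equation}
For $\alpha\ge0$, the \textit{non-Hermitian Marchenko-Pastur law} has the density
\begin{equation}\label{law}
\widehat\varrho_\alpha(\zeta):=\frac{1}{1-\tau^2}\,\frac{\mathbbm{1}_{\widehat S_\alpha}(\zeta)}{\sqrt{4|\zeta|^2+(1-\tau^2)^2\alpha^2}},
\end{equation}
where
\begin{equation}\label{ellipse}
\widehat S_\alpha:=\Big\{x+iy:\Big(\frac{x-\tau(2+\alpha)}{(1+\tau^2)\sqrt{1+\alpha}}\Big)^2+\Big(\frac{y}{(1-\tau^2)\sqrt{1+\alpha}}\Big)^2\le1\Big\}.
\end{equation}

\begin{thm}\label{Thm global}
For all $N\ge1$, $\nu\ge0$ and $\tau\in[0,1)$,
\begin{equation}\label{rate}
\int_\C|\widehat\rho_N-\widehat\varrho_{\alpha_N}|\,dA\le4\sqrt{\frac{c+\log(2N+\nu)}{N}}.
\end{equation}
In particular, if $\tau$ is fixed and $\alpha_N\to\alpha\in[0,\infty)$, then for every bounded measurable function $\varphi$,
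\begin{equation}\label{weak}
\frac1N\,\E\Big[\sum_{j=1}^N\varphi(\widehat\zeta_j)\Big]\to\int_\C\varphi\,\widehat\varrho_\alpha\,dA\qquad\text{as }N\to\infty.
\end{equation}
\end{thm}

For bounded continuous $\varphi$, statement \eqref{weak} is \cite[Theorem 1]{ABK}. We have not found the bound \eqref{rate} in the literature. It remains effective for $\tau\uparrow1$ as long as $N(1-\tau)\to\infty$. For the Ginibre ensemble, the corresponding distance is of order $N^{-1/2}$, see \cite{MM}.

Let us recall the earlier approaches. The case $\tau=0$ was studied in \cite{KS}, and a real analogue was treated by loop equations in \cite{VB}. The proof in \cite{ABK} first adapts Johansson's theorem on Coulomb gases to an $N$-dependent potential. It then finds a candidate support through its Schwarz function and a conformal map, computes the mass and the Cauchy transform by residues, and checks the variational conditions. More recently, Akemann, Byun and Oh \cite{ABO} obtained the limits of all mixed moments from planar Laguerre polynomials. These limits are triple binomial sums, which they identify with the moments of \eqref{law} by appealing to \cite{ABK}. For $\nu=0$ and non-Gaussian entries, a treatment by Hermitisation and the Dyson equation is given in \cite{Ka}.

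Our proof starts, like that of \cite{ABK}, from Osborn's joint eigenvalue density. We exhibit a measure $\sigma$ and a function $T\ge0$ with the following properties.
\begin{enumerate}
\item We have $\sigma(\{T\le t\})=t$, and the restriction of $\sigma$ to $\{T\le1\}$ is the law \eqref{law}.
\item The mean eigenvalue distribution is at most $\sigma$, up to a small error.
\item The mean of $T$ over the eigenvalues is at most $\frac12+\frac{c}{2N}$.
\end{enumerate}
By (1), a probability measure below $\sigma$ gives $T$ a mean of at least $\frac12$, with equality only if it fills $\{T\le1\}$. Hence (2) and (3) leave no other possible limit. All values of $\alpha$ and $\tau$ are treated at once, and the position of the origin relative to the ellipse plays no role.

The last step is the bathtub principle \cite[Theorem 1.14]{LL}. The idea of combining it with an upper bound on the density comes from the study of Laughlin states \cite{RY,LRY}. Bounding a polynomial kernel by the full Bergman kernel, which gives (2), is a standard device, see e.g.\ \cite{AHM}, and the scaling identity behind (3) is the usual virial identity. What appears to be new is the function $T$, together with the observation that these tools already determine the law.

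Next, consider the \textit{Dirac matrix} $\mathcal D=\left(\begin{smallmatrix}0&X_1\\X_2^*&0\end{smallmatrix}\right)$. Its spectrum consists of $\nu$ zeros and the two square roots of each $\widehat\zeta_j$. Since $\rho(\zeta)\mapsto2|\zeta|^2\rho(\zeta^2)$ is an isometry of $L^1(dA)$, Theorem~\ref{Thm global} immediately gives \cite[Corollary 2]{ABK}.

\begin{cor}
If $\tau$ is fixed and $\alpha_N\to\alpha$, the mean empirical measure of $\mathcal D$ converges in total variation to
\[
\frac{\alpha}{2+\alpha}\,\delta_0+\frac{2}{2+\alpha}\cdot2|\zeta|^2\,\widehat\varrho_\alpha(\zeta^2)\,dA(\zeta).
\]
\end{cor}

For $\alpha>0$, the domain $\{\zeta:\zeta^2\in\widehat S_\alpha\}$ splits in two as $\tau$ passes $1/\sqrt{1+\alpha}$. The other main result of \cite{ABK} describes the local statistics at this transition, and it also has a short proof. Let $\zeta_j$ be a square root of $\widehat\zeta_j$, the signs being independent and uniform. Let $R_{N,k}$ be the $k$-point correlation function, with respect to $dA$, of the points
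\[
\xi_j:=(N\delta)^{1/4}\zeta_j,\qquad\delta:=\frac1{(1-\tau^2)^2\alpha_N}.
\]

\begin{thm}\label{Thm local}
Suppose that $\alpha_N\to\alpha\in(0,\infty)$ and $\tau^2(1+\alpha_N)=1+o(N^{-1/2})$. Then $R_{N,k}(\xi_1,\dots,\xi_k)\to\det[K(\xi_j,\xi_l)]_{j,l=1}^k$ locally uniformly, where
\[
K(\xi,\eta)=|\xi\eta|\,e^{\xi^2\bar\eta^2-|\xi|^4/2-|\eta|^4/2}\erfc\Big(-\frac{\xi^2+\bar\eta^2}{\sqrt2}\Big).
\]
\end{thm}

This is \cite[Theorem 3]{ABK}, which is proved there for $\tau^2(1+\alpha_N)=1$ by a saddle point analysis. For fixed $\nu$, bulk and edge limits were derived in \cite{BN} from a differential equation for the kernel. We instead read the error function as a central limit theorem, a point of view due to Zelditch and Zhou \cite{ZZ} in the setting of partial Bergman kernels.

Theorem~\ref{Thm global} is proved in Sections~\ref{Prelim} and~\ref{Global}. Section~\ref{Local} is needed only for Theorem~\ref{Thm local}.

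\section{Preliminaries}\label{Prelim}

We work with the variable $z=2\zeta/(1-\tau^2)$. By \cite{Os}, see also \cite{AB}, the points $z_j=2\widehat\zeta_j/(1-\tau^2)$ have the joint distribution
\begin{equation}\label{jpdf}
\frac1{Z_N}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^Nw_0(z_j)\,e^{\tau N\re z_j}\,dA(z_j),\qquad w_0(z):=|z|^\nu K_\nu(N|z|).
\end{equation}
Such a process is determinantal \cite[Chapters 5 and 15]{Fo}. Let $p_j$ be the orthonormal polynomials of the weight $w_0(z)e^{\tau N\re z}$, and put $\psi_j(z):=p_j(z)e^{\tau Nz/2}$. Then the mean empirical density of the $z_j$ is
\begin{equation}\label{rho}
\rho_N(z)=\frac{w_0(z)}N\sum_{j=0}^{N-1}|\psi_j(z)|^2.
\end{equation}
For Theorem~\ref{Thm global} we only need that the $\psi_j$ are entire and orthonormal in $L^2(w_0\,dA)$.

The modified Bessel functions are given, for $r>0$, by
\begin{equation}\label{IK}
I_\nu(r)=\sum_{k=0}^\infty\frac{(r/2)^{2k+\nu}}{k!\,(k+\nu)!},\qquad K_\nu(r)=\frac12\int_\R e^{\nu t-r\cosh t}\,dt.
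\end{equation}
They satisfy \cite[Eqs.\ (10.28.2), (10.43.19)]{NIST}
\begin{equation}\label{Wr}
I_\nu'K_\nu-I_\nu K_\nu'=\frac1r,\qquad\int_0^\infty r^{2k+\nu+1}K_\nu(r)\,dr=2^{2k+\nu}\,k!\,(k+\nu)!.
\end{equation}
Inequalities such as the following are well known, and sharper ones are available \cite{Am,SS}. The versions we need follow from Jensen's inequality.

\begin{lem}\label{Lem Bessel}
For $r>0$ and $H:=\sqrt{r^2+\nu^2}$,
\[
-\frac{rK_\nu'(r)}{K_\nu(r)}\ge H,\qquad 2H\,I_\nu(r)K_\nu(r)\le1+\min\Big\{1,\frac2H\Big\}.
\]
\end{lem}

\begin{proof}
Let $t$ be a random variable with density proportional to $e^{\nu t-r\cosh t}$. The derivative of this density integrates to zero, so $\E[r\sinh t]=\nu$. By convexity,
\[
-rK_\nu'/K_\nu=\E[r\cosh t]=\E\sqrt{r^2+(r\sinh t)^2}\ge H.
\]
Now let $k$ be a random integer with weights proportional to the terms $b_k$ of the series in \eqref{IK}, so that $rI_\nu'/I_\nu=\nu+2\E k\ge0$. The function $\chi(k)=1/((k+1)(k+1+\nu))$ is convex on $[0,\infty)$, and $\chi(k)b_k=4b_{k+1}/r^2$. Hence $\chi(\E k)\le\E\chi(k)\le4/r^2$, which reads $(rI_\nu'/I_\nu+2)^2\ge H^2$. By \eqref{Wr},
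\[
\frac1{I_\nu K_\nu}=\frac{rI_\nu'}{I_\nu}-\frac{rK_\nu'}{K_\nu}\ge\max\{H,\,2H-2\}.
\]
It remains to note that $H/(H-1)\le1+2/H$ for $H\ge2$.
\end{proof}

\section{Global statistics}\label{Global}

\subsection{The ellipse as a sublevel set}
For $z=x+iy$, define
\[
h(z):=\sqrt{|z|^2+\alpha_N^2},\qquad d\sigma:=\frac{dA}{4h},\qquad T(z):=\frac{c\,h(z)-s\,x-\alpha_N}2,
\]
and let $S:=\{T\le1\}$. From \eqref{cs} we have $c^2-s^2=1$, and polar coordinates give
\begin{equation}\label{polar}
\sigma(\{h\le L\})=\frac{L-\alpha_N}2,\qquad L\ge\alpha_N.
\end{equation}

\begin{lem}\label{Lem geometry}
We have $T\ge0$, and $\sigma(\{T\le t\})=t$ for all $t\ge0$. In the variable $\zeta=(1-\tau^2)z/2$, the measure $\mathbbm{1}_S\,d\sigma$ is $\widehat\varrho_{\alpha_N}\,dA$. Moreover, $h\le2c(2+\alpha_N)$ on $S$.
\end{lem}

\begin{proof}
Put $\ell:=ch-sx=2T+\alpha_N$. Then $\ell\ge(c-s)h\ge h/(2c)$, which gives the last claim. Let $\tilde z:=\tilde x+iy$ with $\tilde x:=cx-sh$. Since $\ell^2-\tilde x^2=h^2-x^2=y^2+\alpha_N^2$, we have $\ell(z)=h(\tilde z)\ge\alpha_N$. For $y\ne0$,
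\[
\frac{\partial\tilde x}{\partial x}=c-\frac{sx}{h(z)}=\frac{h(\tilde z)}{h(z)}\ge c-s>0.
\]
So $z\mapsto\tilde z$ is a bijection of $\C\setminus\R$ which preserves $\sigma$. Thus $\ell$ and $h$ have the same distribution under $\sigma$, and \eqref{polar} yields $\sigma(\{T\le t\})=t$.

Let $L=2+\alpha_N$. The set $S$ is defined by $ch\le L+sx$. As $ch+L+sx>0$, this is equivalent to $c^2h^2\le(L+sx)^2$, that is, to
\[
(x-sL)^2+c^2y^2\le4c^2(1+\alpha_N).
\]
The substitution $z=2\zeta/(1-\tau^2)$ turns this into \eqref{ellipse}, and $\sigma$ into the density in \eqref{law}, with $\alpha=\alpha_N$.
\end{proof}

\subsection{Two estimates at finite $N$}
Let $f:=4h\rho_N$, so that $\rho_N\,dA=f\,d\sigma$.

\begin{lem}\label{Lem density}
For $z\ne0$, we have $f\le1+\min\{1,2/(Nh)\}$.
\end{lem}

\begin{proof}
The weight $w_0$ is radial. So an entire function $F(z)=\sum_ka_kz^k$ has $\|F\|^2=\sum_k|a_k|^2m_k$ in $L^2(w_0\,dA)$, where by \eqref{Wr},
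\[
m_k:=\int_\C|z|^{2k}w_0\,dA=\frac2{N^2}\Big(\frac2N\Big)^{2k+\nu}k!\,(k+\nu)!.
\]
The Cauchy-Schwarz inequality gives $|F(z)|^2\le\|F\|^2\sum_k|z|^{2k}/m_k$. Fix $z$ and take $F=\sum_{j<N}\overline{\psi_j(z)}\,\psi_j$, for which $F(z)=\|F\|^2=\sum_{j<N}|\psi_j(z)|^2$. Then \eqref{rho} and \eqref{IK} give
\[
\rho_N(z)\le\frac{w_0(z)}N\sum_{k=0}^\infty\frac{|z|^{2k}}{m_k}=\frac N2\,I_\nu(N|z|)K_\nu(N|z|).
\]
Now apply Lemma~\ref{Lem Bessel} with $r=N|z|$, for which $H=Nh$.
\end{proof}

\begin{lem}\label{Lem mean}
We have $\int_\C Tf\,d\sigma\le\frac12+\frac c{2N}$.
\end{lem}

\begin{proof}
By \eqref{model}, $\E[(X_1)_{jk}\overline{(X_2)_{jk}}]=\tau/N$. Hence $\E\Tr X=\tau(N+\nu)$, that is,
\begin{equation}\label{trace}
\int_\C x\,\rho_N\,dA=s(1+\alpha_N).
\end{equation}
For $\lambda>0$, let
\[
Z(\lambda):=\int_{\C^N}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^N|z_j|^\nu K_\nu(\lambda N|z_j|)\,e^{\lambda\tau N\re z_j}\,dA(z_j).
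\]
Rescaling all the $z_j$ shows that $Z(\lambda)=\lambda^{-N(N+\nu+1)}Z_N$. By \eqref{IK}, $Z$ is the Laplace transform of a positive measure on $[0,\infty)$, so we may differentiate under the integral. At $\lambda=1$, with $r=N|z|$, Lemma~\ref{Lem Bessel} gives
\[
N(N+\nu+1)=N\int_\C\Big(-\frac{rK_\nu'(r)}{K_\nu(r)}-\tau Nx\Big)\rho_N\,dA\ge N^2\int_\C(h-\tau x)\,\rho_N\,dA.
\]
Since $s=\tau(c+1)$, we have $2T+\alpha_N=c(h-\tau x)-\tau x$. Using \eqref{trace} and $c-\tau s=1$, we obtain
\[
\int_\C(2T+\alpha_N)\,\rho_N\,dA\le c\Big(1+\alpha_N+\frac1N\Big)-\tau s(1+\alpha_N)=1+\alpha_N+\frac cN.\qedhere
\]
\end{proof}

\subsection{The non-Hermitian Marchenko-Pastur law}
We now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{Thm global}]
By Lemma~\ref{Lem geometry}, the left-hand side of \eqref{rate} is $\int|f-\mathbbm{1}_S|\,d\sigma$. Both $f$ and $\mathbbm{1}_S$ have integral one, so this equals $2m$, where
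\[
m:=\int g\,d\sigma\le1,\qquad g:=(1-f)_+\mathbbm{1}_S.
\]
The excess of $f$ is small: by Lemma~\ref{Lem density}, \eqref{polar} and the bound for $h$ on $S$,
\[
\varepsilon:=\int_S(f-1)_+\,d\sigma\le\frac12\int_0^{2c(2+\alpha_N)}\min\Big\{1,\frac2{Nh}\Big\}\,dh=\frac{1+\log(c(2N+\nu))}N.
\]
On $S$, the function $T$ is uniformly distributed in $[0,1]$, and outside $S$ we have $1-T<0$. Therefore Lemma~\ref{Lem mean} gives
\[
\int_S(1-T)f\,d\sigma\ge\int_\C(1-T)f\,d\sigma\ge\frac12-\frac c{2N}=\int_S(1-T)\,d\sigma-\frac c{2N}.
\]
As $g=1-f+(f-1)_+$ on $S$, it follows that $\int(1-T)g\,d\sigma\le\frac c{2N}+\varepsilon$. On the other hand, $g\le1$ and $\sigma(\{1-t\le T\le1\})=t$ for $t\in[0,1]$, so that
\[
\int(1-T)g\,d\sigma=\int_0^1\Big(\int_{\{T<1-t\}}g\,d\sigma\Big)dt\ge\int_0^m(m-t)\,dt=\frac{m^2}2.
\]
Using $1+\log c\le c$, we get $m^2\le(3c+2\log(2N+\nu))/N$, which implies \eqref{rate}.

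Finally, Lemma~\ref{Lem geometry} holds with any $\alpha\ge0$ in place of $\alpha_N$, so every $\widehat\varrho_\alpha$ is a probability density. If $\alpha_N\to\alpha$, then $\widehat\varrho_{\alpha_N}\to\widehat\varrho_\alpha$ almost everywhere, and hence in $L^1$ by Scheff\'e's lemma. This gives \eqref{weak}.
\end{proof}

\begin{rem}
The map $z\mapsto\tilde z$ is a Lorentz boost of the hyperboloid $h^2-|z|^2=\alpha_N^2$, and $\sigma$ is the invariant measure. So the law \eqref{law} is the projection to the plane of a boosted cap of this hyperboloid. The boost need not be guessed: to leading order the mean of $(h,x)$ is $(1+\alpha_N)(c,s)$, and we have passed to its rest frame.
\end{rem}

\section{Local statistics at multi-criticality}\label{Local}

In this section we use two further known facts. The first is that the $p_j$ are Laguerre polynomials, see \cite{Os} and the proof in \cite[Proposition 1]{AB}. We state this for the points $u_j:=\xi_j^2=N\widehat\zeta_j/((1-\tau^2)\sqrt\nu)$. By \eqref{jpdf}, their weight is $W(u)e^{2\tau\sqrt\nu\re u}$, where
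\begin{equation}\label{W}
W(u):=\frac{2\nu^{\nu/2+1}}{\nu!}|u|^\nu K_\nu(2\sqrt\nu|u|)=\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}e^{-t}e^{-\nu|u|^2/t}\,dt.
\end{equation}
The cited result says that the functions
\[
\Psi_j(u):=(1-\tau^2)^{\frac{\nu+1}2}\,\tau^j\binom{j+\nu}j^{-1/2}L_j^\nu\Big(\frac{1-\tau^2}\tau\sqrt\nu\,u\Big)e^{\tau\sqrt\nu\,u}
\]
are orthonormal in $L^2(W\,dA)$. Hence the $u_j$ have the correlation kernel
\begin{equation}\label{kernel}
\sqrt{W(u)W(v)}\,F_N(u,\bar v),\qquad F_N(u,v):=\sum_{j=0}^{N-1}\Psi_j(u)\Psi_j(v).
\end{equation}
The second fact is the Hardy-Hille formula \cite[Eq.\ (18.18.27)]{NIST}. In our normalisation it states that, for $|q|\le1$,
\begin{equation}\label{HH}
\sum_{j=0}^\infty|\Psi_j(u)|^2q^j=\phi^{\nu+1}\exp\Big(2\tau\sqrt\nu\,\frac{1-q}{1-\tau^2q}\re u\Big)E_\nu(|u|^2q\phi^2),
\end{equation}
where
\[
\phi:=\frac{1-\tau^2}{1-\tau^2q},\qquad E_\nu(t):=\sum_{k=0}^\infty\frac{\nu!\,\nu^k}{(\nu+k)!}\,\frac{t^k}{k!}.
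\]
The factors $\nu!\,\nu^k/(\nu+k)!$ lie in $(0,1]$ and tend to $1$ as $\nu\to\infty$. So $E_\nu(t)\to e^t$ locally uniformly, and $E_\nu(t)\le e^t$ for $t\ge0$.

\begin{proof}[Proof of Theorem~\ref{Thm local}]
By assumption, $\nu\sim\alpha N$ and $\tau\to1/\sqrt{1+\alpha}\in(0,1)$. Fix $u\in\C$ and $\theta\in\R$. Put $b:=\tau\sqrt\nu/(1-\tau^2)$ and $q=e^{i\theta/b}$. Taylor expansion gives
\[
\log\phi=\frac{\tau^2}{1-\tau^2}\frac{i\theta}b-\frac{\theta^2}{2\nu}+O(\nu^{-3/2}),\qquad2\tau\sqrt\nu\,\frac{1-q}{1-\tau^2q}\to-2i\theta.
\]
The criticality assumption says that $\nu\tau^2/(1-\tau^2)=N+o(b)$. Therefore \eqref{HH} yields
\[
\sum_{j=0}^\infty|\Psi_j(u)|^2e^{i\theta(j-N)/b}\to e^{|u|^2}e^{-2i\theta\re u-\theta^2/2}.
\]
By L\'evy's continuity theorem, the measures $\sum_j|\Psi_j(u)|^2\delta_{(j-N)/b}$ converge weakly to $e^{|u|^2}$ times the Gaussian law of mean $-2\re u$ and variance $1$. Evaluating them on $(-\infty,0)$, we obtain
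\begin{equation}\label{limit}
F_N(u,v)\to\frac12e^{uv}\erfc\Big(-\frac{u+v}{\sqrt2}\Big)
\end{equation}
whenever $v=\bar u$. By \eqref{HH} with $q=1$ and the Cauchy-Schwarz inequality, $|F_N(u,v)|\le e^{(|u|^2+|v|^2)/2}$, so the $F_N$ form a normal family. An entire function on $\C^2$ is determined by its values on $\{v=\bar u\}$. Hence \eqref{limit} holds locally uniformly on $\C^2$.

By \eqref{W} and the law of large numbers for the Gamma distribution, $W(u)\to e^{-|u|^2}$. The convergence is locally uniform, since $W$ is monotone in $|u|$ and the limit is continuous. Finally, $R_{N,k}(\xi_1,\dots,\xi_k)$ equals $\prod_j2|\xi_j|^2$ times the $k$-point function of the $u_j$ at $(\xi_1^2,\dots,\xi_k^2)$. The theorem now follows from \eqref{kernel} and \eqref{limit}.
\end{proof}

\end{document}
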